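\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Degenerate equations with L\'evy white noise]{Degenerate parabolic-hyperbolic equations driven by space-time L\'evy white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\partial_tu+\partial_xf(u)=\partial_x^2\phi(u)+\dot L$ on the circle, where $\dot L$ is a pure jump space-time L\'evy white noise, so that every jump adds a Dirac mass to the solution. The flux is an arbitrary Lipschitz function. The diffusion either degenerates on an arbitrary bounded set of values or is absent. We prove that the viscous solutions with mollified noise converge as both regularizations are removed, and that the limit does not depend on how this is done. The L\'evy measure has to satisfy only a logarithmic strengthening of the condition that defines L\'evy measures. In particular all $\alpha$-stable noises, $0<\alpha<2$, are covered. When the degeneracy set is bounded, the limit is a square integrable function and solves the equation in the sense of distributions.
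\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work on a stochastic basis $(\Omega,\cF,P,\{\cF_t\}_{t\ge0})$ with the usual conditions. Write $\T=\R/\mathbb Z$, and let $\mu$ be a L\'evy measure on $\R^*=\R\setminus\{0\}$. The basis carries a Poisson random measure $N(dt,dy,dz)$ on $\R_+\times\T\times\R^*$ with intensity $dt\,dy\,\mu(dz)$, whose compensated version is $\tilde N$. The distribution valued process
\begin{equation}\label{eq:L}
L(t)=\int_0^t\!\!\int_\T\int_{|z|\le1}z\,\delta_y\,\tilde N(ds,dy,dz)+\int_0^t\!\!\int_\T\int_{|z|>1}z\,\delta_y\,N(ds,dy,dz)
\end{equation}
has as its time derivative the space-time L\'evy white noise, or impulsive white noise, with jump measure $\mu$; see \cite{PZ}. Our subject is the Cauchy problem
\begin{equation}\label{eq:main}
du+\partial_xf(u)\,dt-\partial_x^2\phi(u)\,dt=dL\quad\text{in }\Pi_T=(0,T)\times\T,\qquad u(0)=u_0 .
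\end{equation}
Here $f$ is Lipschitz, and $\phi$ is Lipschitz and non-decreasing.

\begin{rem}
We allow $\phi$ to be constant on intervals, and we assume nothing about the shape of $f$ there. On such an interval \eqref{eq:main} is a conservation law with a possibly non-convex flux. Already for $L=0$ it develops shocks and has many weak solutions \cite{Car}.
\end{rem}

\begin{rem}\label{rem:infinite}
The entropy inequalities of the stochastic theory have no evident meaning for \eqref{eq:main}. If $\delta_y$ is replaced by a bump of width $\ell$, the It\^o correction for the entropy $u^2$ is of order $1/\ell$. For a convex entropy that behaves like $|u|$ at infinity, the correction grows to the order of $\int|z|\,\mu(dz)$ as $\ell\to0$. This integral diverges at the origin for $\alpha$-stable noise with $\alpha\ge1$.
\end{rem}

\subsection{Earlier work with Brownian noise}
Entropy and kinetic solutions of stochastic conservation laws were constructed by Feng and Nualart \cite{FN} and by Debussche and Vovelle \cite{DV}. Degenerate parabolic equations were treated in \cite{BVW,DHV}. These works double the variables, and they need a noise that is a continuous function of $x$, with a quantitative modulus of continuity.

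Space-time white noise has been handled when the diffusion dominates the convection. Examples are the viscous Burgers equation \cite{DDT} and porous medium equations \cite{BDR,DGG}. Without diffusion, Gaussian white noise is critical, since it is invariant under the hyperbolic scaling. Otto, Palmieri and Wagner \cite{OPW,OP} showed that the minimal action in a discretized form of the Lax--Oleinik problem for the Burgers flux diverges logarithmically with the cut-off. See also \cite{DEP}, and \cite{LS} for the closely related matching problem.

\subsection{Earlier work with L\'evy noise}
Conservation laws with jump noise were studied in \cite{BKM,BKoM}. Biswas, Majee and Vallet \cite{BMV} proved existence and uniqueness of entropy solutions of degenerate parabolic-hyperbolic equations in $\R^d$ with a multiplicative jump noise $\int\eta(x,u;e)\,\tilde N(de,dt)$. That paper is our starting point. Its mark space has the form ``position times size'' of an impulsive white noise, but its coefficient $\eta$ must be Lipschitz in $x$. Thus it allows jumps $z\varrho(x-y)$ with a smooth $\varrho$, and excludes the white noise $z\delta_y$ itself. Spatial regularity of the noise is also assumed in the nonlocal extension \cite{BKV}.

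For the noise \eqref{eq:L} there are results on heat equations \cite{Myt,Chong} and on viscous Burgers equations \cite{TW}. Since $\delta_y\in H^{-1}(\T)$, the theory of monotone operators \cite{BLZ} applies to \eqref{eq:main}, for coercive $\phi$, when
\[
|f(r)-f(s)|^2\le C(r-s)(\phi(r)-\phi(s)).
\]
This condition forces $f$ to be constant wherever $\phi$ is, so it rules out a hyperbolic zone. We know of no earlier result for \eqref{eq:main} with a nonlinear hyperbolic zone and a white noise of infinite variation.

\begin{defi}[Weak solution]\label{def:weak}
An adapted $H^{-2}(\T)$-valued process $u$, with $u\in L^2(\Pi_T)$ almost surely, is a weak solution of \eqref{eq:main} if for all $t\le T$ and $\psi\in C^\infty(\T)$, almost surely,
\[
\langle u(t),\psi\rangle=\langle u_0,\psi\rangle+\int_0^t\big(\langle\phi(u),\psi''\rangle+\langle f(u),\psi'\rangle\big)\,ds+\langle L(t),\psi\rangle .
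\]
\end{defi}

In view of Remark \ref{rem:infinite}, the admissible solution has to be selected by approximation, as is customary for singular stochastic equations. The question is then whether all natural approximations have the same limit, and whether that limit still solves the equation.

\subsection{Aim and plan of the paper}
We answer both questions for all L\'evy measures up to a logarithm. The proof removes the mollification and the viscosity together, one dyadic scale $\ell$ at a time. It estimates the primitive in $x$ of the difference of two solutions, as in the correspondence with Hamilton--Jacobi equations \cite{KR}. There are three ingredients.

\begin{itemize}
\item The primitive depends monotonically on the position of each jump, and this position is uniformly distributed. So the mean effect of reshaping a jump of size $z$ at scale $\ell$ is at most $4\ell|z|$, whatever $f$ and $\phi$ are. This takes care of the larger jumps.
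\item The remaining jumps cancel each other. An exponential It\^o estimate detects this, provided a viscosity of size $\ell$ is present.
\item The price of that viscosity is found by differentiating the solution with respect to it, and bounding the derivative by the entropy dissipation. This idea comes from Evans' adjoint method \cite{Ev}; we use it in the form of a Bernstein argument. The dissipation is unbounded here, but we show that it is $o(1/\ell)$, with a rate that is summable over the scales.
\end{itemize}

Section \ref{sec:results} contains the assumptions and the theorems. Section \ref{sec:viscous} collects estimates for the regularized problem. In Section \ref{sec:limit} we prove that the limit exists and is unique, and in Section \ref{sec:ident} that it is a weak solution. Energy estimates in $H^{-1}$ are proved in the appendix.

\section{Setting and main results}\label{sec:results}

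We write $\|\cdot\|_p$ for the norm of $L^p(\T)$ and $\|\cdot\|_{-s}$ for that of $H^{-s}(\T)$. Solutions are compared in the Kantorovich--Rubinstein norm
\[
\|v\|_*=\sup\big\{\langle v,\psi\rangle:\ \psi\in C^\infty(\T),\ \|\psi\|_\infty+\|\psi'\|_\infty\le1\big\}.
\]
It is lower semicontinuous on $H^{-2}$ and satisfies
\begin{equation}\label{eq:norms}
\|v\|_{-2}\le C\|v\|_*,\qquad \|v\|_*\le C\|v\|_{-1},\qquad \|v\|_*\le\|v\|_1,\qquad\|\partial_xw\|_*\le\|w\|_1 .
\end{equation}

\subsection{The regularized problem}
A \emph{kernel} is a nonnegative $\varrho\in C_c^\infty(\R)$ with integral one. We identify it with its periodization. Let $L^\varrho$ be given by \eqref{eq:L} with $\varrho(\cdot-y)$ in place of $\delta_y$. For $0<\nu\le1$, let $u^{\nu,\varrho}$ be the unique weak solution (Lemma \ref{lem:wp}) of
\begin{equation}\label{eq:visc}
du+\partial_xf(u)\,dt-\partial_x^2\big(\phi(u)+\nu u\big)\,dt=dL^\varrho,\qquad u(0)=u_0 .
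\end{equation}
Let $\mathcal R_\ell$ be the set of pairs $(\nu,\varrho)$ with $0<\nu\le\ell$ and $\operatorname{supp}\varrho\subset[-\ell,\ell]$. We also fix one kernel $\rho\le1$ supported in $[-1,1]$, and put $\rho_\ell=\ell^{-1}\rho(\cdot/\ell)$.

The strength of the noise at scale $\ell\in(0,1]$ is measured by
\[
\sigma(\ell)=\Big(\ell+\int_{|z|\le1}\min(z^2,\ell|z|)\,\mu(dz)\Big)^{1/2},\qquad
\Sigma(\ell)=\int_0^\ell\sigma(r)^{1/2}\,\frac{dr}r .
\]
The function $\sigma$ is increasing, and $\sigma(2\ell)^2\le2\sigma(\ell)^2$. For every L\'evy measure, $\sigma(\ell)\to0$ as $\ell\to0$. Our assumptions are the following.

\begin{enumerate}
\item[(A.1)] $\phi$ is Lipschitz and non-decreasing, and $\phi(0)=0$.
\item[(A.2)] $f$ is Lipschitz with constant $c_f$, and $f(0)=0$.
\item[(A.3)] $\Sigma(1)<\infty$.
\item[(A.4)] There are $c_0,M>0$ such that $\phi'\ge c_0$ almost everywhere outside $[-M,M]$.
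\end{enumerate}

\begin{rem}
Every L\'evy measure integrates $z^2$ near the origin. Assumption (A.3) holds as soon as
\[
\int_{|z|\le1}z^2\,\big|\log|z|\big|^p\,\mu(dz)<\infty\quad\text{for some }p>4 .
\]
Indeed $\min(z^2,\ell|z|)\le z^2\mathbf 1_{|z|\le\sqrt\ell}+\sqrt\ell\,z^2$, so that $\sigma(\ell)^2\le C|\log\ell|^{-p}$. If $\int_{|z|\le1}|z|^\alpha\mu(dz)<\infty$ for some $\alpha\in[1,2)$, then $\Sigma(\ell)\le C\ell^{(2-\alpha)/4}$. No symmetry of $\mu$ and no moment of its large jumps is required.
\end{rem}

\subsection{Main results}

\begin{thm}[Existence and uniqueness of the limit]\label{thm:limit}
Assume \textup{(A.1)--(A.3)}, and assume either \textup{(A.4)} or $\phi\equiv0$. For every $u_0\in L^2(\T)$ there is an adapted $H^{-2}$-valued process $u$ such that
\[
\lim_{\ell\to0}\ \sup_{(\nu,\varrho)\in\mathcal R_\ell}\ \sup_{t\le T}\ \E\big[1\wedge\|u^{\nu,\varrho}(t)-u(t)\|_*\big]=0 .
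\]
If $\tilde u$ is the limit for another datum $\tilde u_0$, then for each $t$, almost surely, $u(t)-\tilde u(t)$ is a finite measure whose positive part has mass at most $\|(u_0-\tilde u_0)^+\|_1$.

If \textup{(A.4)} holds, $u_0$ is bounded and $\mu$ has bounded support, then for $\ell\le1/8$
\begin{equation}\label{eq:rate}
\sup_{(\nu,\varrho)\in\mathcal R_\ell}\ \sup_{t\le T}\ \E\|u^{\nu,\varrho}(t)-u(t)\|_*\le C\,\Sigma(\ell).
\end{equation}
\end{thm}

\begin{thm}[The limit solves the equation]\label{thm:weak}
Assume \textup{(A.1)--(A.4)}, and let $u_0\in L^2(\T)$.
\begin{enumerate}
\item[(i)] The limit $u$ is a weak solution of \eqref{eq:main}.
\item[(ii)] For almost every $s$, the process $u(s+\cdot)$ is the limit of Theorem \ref{thm:limit} for the datum $u(s)$ and the noise $L(s+\cdot)-L(s)$.
\item[(iii)] If $(\nu,\varrho)\in\mathcal R_\ell$ and $\ell\to0$, then $\phi(u^{\nu,\varrho})\to\phi(u)$ in $L^2(\Pi_T)$ in probability. If $\phi$ is strictly increasing, then also $u^{\nu,\varrho}\to u$ in this sense.
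\item[(iv)] If $\mu$ has bounded support, then $\E\int_0^T\|\phi(u)(t,\cdot+\xi)-\phi(u)(t)\|_2^2\,dt\le C|\xi|$ for $|\xi|\le1$.
\end{enumerate}
\end{thm}

\begin{rem}
In Theorem \ref{thm:limit} one may let $\nu\to0$ first. By lower semicontinuity, the theorem therefore also applies to vanishing viscosity limits with a fixed kernel, which is how entropy solutions are constructed in \cite{BMV}. It identifies the limit of these solutions as the noise becomes white.
\end{rem}

\begin{rem}
Some condition at infinity, such as (A.4), is needed in Theorem \ref{thm:weak}. For $f=\phi=0$ the limit is $u_0+L$, which is not a function. Our results are one-dimensional and concern additive noise. They do not cover Gaussian white noise, for which the analogue of $\sigma$ does not tend to zero. We characterize $u$ as a limit, and we do not claim that it is the only weak solution.
\end{rem}

\section{Estimates for the regularized problem}\label{sec:viscous}

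\subsection{Two reductions}
Let $\Omega_K$ be the event that $N$ has no atom with $|z|>K$ before time $T$. On $\Omega_K$ the noise coincides with the one for $\mu\mathbf 1_{|z|\le K}$, and $P(\Omega_K)\to1$ as $K\to\infty$. Solutions of \eqref{eq:visc} are pathwise unique, so it suffices to prove both theorems when $\mu$ has bounded support. \emph{We assume this from now on.} Then
\begin{equation}\label{eq:Lrho}
L^\varrho(t)=m_0t+\int_0^t\!\!\int_\T\int_{\R^*}z\,\varrho(\cdot-y)\,\tilde N(ds,dy,dz)
\end{equation}
with a constant $m_0$. To \emph{discard} the jumps with size in a given set means to remove that set from the compensated integral, keeping $m_0$. If $0<\delta\le C\ell$, the definition of $\sigma$ gives
\begin{equation}\label{eq:moments}
\int_{|z|\le\delta}z^2\,\mu(dz)\le C\sigma(\ell)^2,\qquad\int_{|z|>\delta}|z|\,\mu(dz)\le C\,\frac{\sigma(\ell)^2}{\delta}.
\end{equation}

Call the data \emph{regular} if $f$, $\phi$, $u_0$ are smooth and $\mu$ is finite. In that case $N$ has finitely many atoms $(t_i,y_i,z_i)$ on bounded time intervals. At time $t_i$ the solution jumps by $z_i\varrho(\cdot-y_i)$. Between these times it solves a uniformly parabolic equation with the constant source $m_0-\int z\,\mu(dz)$. By the classical theory \cite{LSU} it is smooth there, and it depends smoothly on $\nu$ and on the $y_i$.

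General data are approximated by regular ones: mollify $f$, $\phi$ and $u_0$, and discard the jumps with $|z|\le1/n$. This preserves \eqref{eq:moments}, the Lipschitz constants, the bounds on $u_0$, and (A.4) with $M+1$ in place of $M$.

\begin{lem}\label{lem:wp}
Assume \textup{(A.1)} and \textup{(A.2)}. For $u_0\in L^2$, problem \eqref{eq:visc} has a pathwise unique weak solution. It is the limit of the solutions with the regular data just described, in $L^2(\Omega\times\Pi_T)$ and, uniformly in $t\le T$, in $L^2(\Omega;H^{-1})$. In the same topologies it depends continuously on $\nu>0$, on $u_0\in L^2$ and on $\varrho\in H^{-1}$.
\end{lem}

The proof is in the appendix. By this lemma, it is enough to prove the estimates of Sections \ref{sec:viscous} and \ref{sec:limit} for regular data. Constants $C$ may depend on $T$, on the original $\mu$, on the constants in the assumptions and on $\|u_0\|_2$. In Section \ref{sec:limit} they may also depend on $\|u_0\|_\infty$. Unless indicated by a subscript, they do not depend on $\nu$, $\varrho$, $\ell$ or on the approximation.

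\subsection{Differences of solutions}
Let $u,\tilde u$ be regular solutions with the same $f,\phi,\nu$. Put
\[
a=\nu+\int_0^1\phi'\big(\tilde u+s(u-\tilde u)\big)\,ds\ge\nu,\qquad b=\int_0^1f'\big(\tilde u+s(u-\tilde u)\big)\,ds,\qquad|b|\le c_f,
\]
and
\begin{equation}\label{eq:op}
\cL w=\partial_tw+b\,\partial_xw-\partial_x(a\,\partial_xw).
\end{equation}
This operator has no zeroth order term and obeys the maximum principle. For $\tilde u=u$ it has coefficients $a=\phi'(u)+\nu$ and $b=f'(u)$, and we call it the \emph{linearization at $u$}.

Suppose that the forcing terms of $u$ and $\tilde u$ differ by $\partial_xG$, and that $u(s)-\tilde u(s)=\partial_xw_s$, with $G$ and $w_s$ periodic. Then for $t\ge s$
\begin{equation}\label{eq:diff}
u-\tilde u=\partial_xw,\qquad\text{where}\quad\cL w=\partial_tG,\quad w(s)=w_s .
\end{equation}
Indeed, $u-\tilde u$ and $\partial_xw$ solve the same linear problem, namely $\partial_tv+\partial_x(bv)-\partial_x^2(av)=\partial_t\partial_xG$ with $v(s)=\partial_xw_s$.

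\begin{lem}\label{lem:contr}
Let $u,\tilde u$ solve \eqref{eq:visc} with the same $f,\phi,\nu,\varrho$.
\begin{enumerate}
\item[(i)] If the noise is the same, then $\|(u-\tilde u)^+(t)\|_1\le\|(u_0-\tilde u_0)^+\|_1$.
\item[(ii)] If the noise is the same and $u_0-\tilde u_0=\partial_xw_0$, then $\|u(t)-\tilde u(t)\|_*\le\|w_0\|_\infty$.
\item[(iii)] If $\tilde u_0=u_0$ and the jumps with $|z|>\delta$ are discarded for $\tilde u$, then
\[
\E\|u(t)-\tilde u(t)\|_1\le2t\int_{|z|>\delta}|z|\,\mu(dz).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The equation $\partial_tv+\partial_x(bv)=\partial_x^2(av)$ preserves positivity and mass. This gives (i), and also (iii) by Duhamel's formula. Part (ii) follows from \eqref{eq:diff} and the maximum principle.
\end{proof}

\subsection{A priori bounds}

\begin{lem}\label{lem:L2}
Let $\varrho\le1/\ell$ with $\ell\le1$, and let $t\le T$. Then
\begin{equation}\label{eq:L2}
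\E\|u(t)\|_2^2\le\|u_0\|_2^2+Ct+\frac t\ell\int z^2\,\mu(dz).
\end{equation}
If \textup{(A.4)} holds and the data are regular, then
\begin{equation}\label{eq:sup}
\E\int_0^t\|u(s)\|_\infty^2\,ds\le C\Big(1+\frac t\ell\Big).
\end{equation}
\end{lem}

\begin{proof}
We have $\|\varrho\|_2^2\le1/\ell$ and $\E\int u(t)\,dx=\int u_0\,dx+m_0t$. The It\^o formula for $\|u\|_2^2$ therefore gives \eqref{eq:L2}, with the additional term $2\E\int_0^t\!\int\phi'(u)u_x^2\,dx\,ds$ on the left. Next,
\[
\|u\|_\infty\le M+\|u\|_1+\|u_x\mathbf 1_{|u|>M}\|_1,
\]
and $\phi'(u)\ge c_0$ where $|u|>M$. This yields \eqref{eq:sup}.
\end{proof}

\begin{lem}\label{lem:H-1}
Assume \textup{(A.4)}. Then
\begin{equation}\label{eq:H-1}
\sup_{t\le T}\E\|u^{\nu,\varrho}(t)\|_{-1}^4+\E\int_0^T\|u^{\nu,\varrho}\|_2^2\,dt\le C .
\end{equation}
Let $u=u^{\nu,\varrho}$ and $\tilde u=u^{\tilde\nu,\tilde\varrho}$, possibly with different initial data, and let $v=u-\tilde u$. Then
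\begin{equation}\label{eq:phi}
\E\int_0^T\|\phi(u)-\phi(\tilde u)\|_2^2\,dt\le C\Big[\|v(0)\|_{-1}^2+\nu+\tilde\nu+\|\varrho-\tilde\varrho\|_{-1}^2+\Big(\E\int_0^T\|v\|_{-1}^2\,dt\Big)^{1/2}\Big].
\end{equation}
\end{lem}

This is also proved in the appendix.

\section{Existence and uniqueness of the limit}\label{sec:limit}

Until the last subsection, $u_0$ is bounded and $t\le T$. Given a scale $\ell\le1/4$, we write
\[
\sigma=\sigma(\ell),\qquad\delta=\ell\sigma,
\]
and call a jump \emph{small} if $|z|\le\delta$ and \emph{large} otherwise. By \eqref{eq:moments},
\begin{equation}\label{eq:split}
\int_{|z|\le\delta}z^2\,\mu(dz)\le C\sigma^2,\qquad\int_{|z|>\delta}|z|\,\mu(dz)\le C\,\frac\sigma\ell .
\end{equation}

\subsection{Small jumps}

\begin{lem}\label{lem:small}
Let the data be regular, and let $\cL$ be as in \eqref{eq:op}, with adapted coefficients $a\ge\ell/2$ and $|b|\le c_f$. Let $g(t,x,y,z)$ be predictable and smooth in $x$, with
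\[
|g|\le1,\qquad\int_\T|g|\,dy\le2\ell .
\]
Let $w$ solve $\cL w=\partial_tG$, $w(0)=0$, where $G(t)=\int_0^t\!\int_\T\int_{|z|\le\delta}z\,g\,\tilde N(ds,dy,dz)$. Then
\[
\E\|w(t)\|_1\le C\sigma\,(t+\ell).
\]
\end{lem}

\begin{proof}
Put $V=e^{w/\delta}$. It has all moments, since $|w(t)|\le C\delta\,(t\mu(\R^*)+\#\{i:t_i\le t\})$ by the maximum principle. The differential operator contributes to $\frac d{dt}\int V\,dx$ the amount
\[
\int V\Big(-\frac{a\,w_x^2}{\delta^2}-\frac{b\,w_x}\delta\Big)dx\le\frac{c_f^2}{2\ell}\int V\,dx .
\]
We have $|zg/\delta|\le1$, and $e^s-1-s\le s^2$ for $|s|\le1$. By \eqref{eq:split}, the It\^o correction is therefore at most
\[
\int V\int_{|z|\le\delta}\int_\T\frac{z^2g^2}{\delta^2}\,dy\,\mu(dz)\,dx\le\frac{C\sigma^2\ell}{\delta^2}\int V\,dx=\frac C\ell\int V\,dx .
\]
Hence $\E\int V(t)\,dx\le e^{Ct/\ell}$. Since $w^+\le\delta\log(1+V)$, Jensen's inequality gives $\E\|w^+(t)\|_1\le\delta(1+Ct/\ell)$. The same argument applies to $-w$.
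\end{proof}

\subsection{Large jumps}
For a kernel $\varrho$ put
\[
P_\varrho(x)=\int_\R\lfloor x-r\rfloor\,\varrho(r)\,dr .
\]
This is a non-decreasing primitive of the periodization of $\varrho$, and $P_\varrho(x+1)=P_\varrho(x)+1$.

We call two kernels \emph{$\ell$-close} if $\varrho=\pi*\varrho_1$ and $\tilde\varrho=\pi*\varrho_2$, where $\pi$ is a compactly supported probability measure and $\varrho_1,\varrho_2$ are kernels supported in $[-\ell,\ell]$. In that case
\begin{equation}\label{eq:sandwich}
P_{\tilde\varrho}(x-2\ell)\le P_\varrho(x)\le P_{\tilde\varrho}(x+2\ell).
\end{equation}
The function $P_{\varrho_1}-P_{\varrho_2}$ is periodic, is bounded by $1$, and vanishes outside $\mathbb Z+[-\ell,\ell]$. Hence $\Theta=P_\varrho-P_{\tilde\varrho}$ is periodic and satisfies
\begin{equation}\label{eq:Theta}
\Theta'=\varrho-\tilde\varrho,\qquad\|\Theta\|_\infty\le1,\qquad\|\Theta\|_1\le2\ell .
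\end{equation}

The next lemma uses neither (A.4) nor a lower bound on the viscosity.

\begin{lem}\label{lem:large}
Let the data be regular and let $\nu>0$.
\begin{enumerate}
\item[(i)] Let $\varrho,\tilde\varrho$ be $\ell$-close. Let $\hat u$ be the solution in which the large jumps use the kernel $\varrho$ and the small jumps use $\tilde\varrho$. Then
\[
\E\|\hat u(t)-u^{\nu,\tilde\varrho}(t)\|_*\le C\sigma t .
\]
\item[(ii)] Let $\cL$ be the linearization at $u^{\nu,\varrho}$. Let $S_i$ solve $\cL S_i=0$ for $t>t_i$, with $S_i(t_i)=|z_i|\,\varrho(\cdot-y_i)$. Then $S(t)=\sum_{t_i\le t,\,|z_i|>\delta}S_i(t)$ is nonnegative and
\[
\E\|S(t)\|_1\le C\sigma t/\ell .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Given the times and sizes of all atoms, their positions are independent and uniform on $[0,1)$. The compensator in \eqref{eq:Lrho} does not depend on the kernels, because every kernel has integral one.

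Fix an index $i$ and everything except the position and the kernel of the $i$-th atom. The other atoms may use different kernels. Let $u^y_\varrho$ be the solution when the $i$-th atom has position $y\in\R$ and kernel $\varrho$. For $t\ge t_i$ define
\[
H^y_\varrho(t,x)=z_iP_\varrho(x-y)+\int_{t_i}^t\Big[\partial_x\big(\phi(u^y_\varrho)+\nu u^y_\varrho\big)-f(u^y_\varrho)\Big]ds .
\]
By the equation, $u^y_\varrho-\partial_xH^y_\varrho$ depends neither on $y$ nor on $\varrho$. Consequently the difference of any two of the functions $H^y_\varrho$ is a periodic primitive of the difference of the two solutions, and it solves $\cL w=0$ for the corresponding operator \eqref{eq:op}. So an inequality between two of them at time $t_i$ persists. Moreover $u^{y+1}_\varrho=u^y_\varrho$, and hence
\begin{equation}\label{eq:period}
H^{y+1}_\varrho=H^y_\varrho-z_i .
\end{equation}

(i) Suppose $z_i>0$; the other case is symmetric. By \eqref{eq:sandwich}, both $H^y_\varrho$ and $H^y_{\tilde\varrho}$ lie between $H^{y+2\ell}_{\tilde\varrho}$ and $H^{y-2\ell}_{\tilde\varrho}$. Using \eqref{eq:period}, we get at every point $(t,x)$
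\[
\int_0^1\big|H^y_\varrho-H^y_{\tilde\varrho}\big|\,dy\le\int_0^1\big(H^{y-2\ell}_{\tilde\varrho}-H^{y+2\ell}_{\tilde\varrho}\big)\,dy=4\ell|z_i| .
\]
By \eqref{eq:norms}, changing the kernel of the $i$-th atom changes the solution at time $t$ by at most $4\ell|z_i|$ in $\|\cdot\|_*$, on average over $y_i$. Now change the kernels of the large atoms one after the other. The total expected change is at most $4\ell t\int_{|z|>\delta}|z|\,\mu(dz)\le C\sigma t$.

(ii) The derivative $\partial_yH^y_\varrho$ solves the equation linearized at $u^y_\varrho$, with the value $-z_i\varrho(\cdot-y)$ at time $t_i$. Hence $S_i=-\operatorname{sign}(z_i)\,\partial_yH^y_\varrho|_{y=y_i}$. By \eqref{eq:period}, the average of $S_i(t,x)$ over $y_i$ is exactly $|z_i|$. So $\E S(t,x)=t\int_{|z|>\delta}|z|\,\mu(dz)$, and \eqref{eq:split} concludes the proof.
\end{proof}

\subsection{Changing the kernel and the viscosity}

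\begin{lem}\label{lem:kernel}
If $\varrho,\tilde\varrho$ are $\ell$-close and $\nu\ge\ell/2$, then
\[
\E\|u^{\nu,\varrho}(t)-u^{\nu,\tilde\varrho}(t)\|_*\le C\sigma\,(t+\ell).
\]
\end{lem}

\begin{proof}
Take regular data, and let $\hat u$ be as in Lemma \ref{lem:large}. The forcing terms of $u^{\nu,\varrho}$ and $\hat u$ differ by $\partial_xG$, where
\begin{equation}\label{eq:G}
G(t,x)=\int_0^t\!\!\int_\T\int_{|z|\le\delta}z\,\Theta(x-y)\,\tilde N(ds,dy,dz).
\end{equation}
By \eqref{eq:diff}, \eqref{eq:Theta} and Lemma \ref{lem:small}, $\E\|u^{\nu,\varrho}(t)-\hat u(t)\|_*\le C\sigma(t+\ell)$. Add Lemma \ref{lem:large}(i).
\end{proof}

\begin{lem}\label{lem:viscosity}
Assume \textup{(A.4)}. If $\varrho\le1/\ell$, $\nu,\tilde\nu\ge\ell$ and $|\nu-\tilde\nu|\le\ell$, then
\[
\E\|u^{\nu,\varrho}(t)-u^{\tilde\nu,\varrho}(t)\|_*\le C\big(\ell+\sqrt{t\ell}+t\sqrt\sigma\big).
\]
\end{lem}

\begin{proof}
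Take regular data and any viscosity $\nu\ge\ell$. Write $u=u^{\nu,\varrho}$, and let $\cL$ be the linearization at $u$. We have $u=u_0+L^\varrho+\partial_xh$, where
\[
h(t)=\int_0^t\big[\partial_x(\phi(u)+\nu u)-f(u)\big]\,ds .
\]
The derivative $w=\partial_\nu h$ is continuous in time and satisfies $\partial_xw=\partial_\nu u$. Therefore
\begin{equation}\label{eq:dnu}
\cL w=u_x,\qquad w(0)=0 .
\end{equation}
By \eqref{eq:norms}, it suffices to bound $\ell\,\E\|w(t)\|_1$ uniformly in $\nu\ge\ell$.

\emph{Step 1: an entropy inequality.} Let $\beta(r)=\int_0^r\arctan s\,ds$. Then $\beta\ge0$, $|\beta'|\le2$ and $\beta''(r)=(1+r^2)^{-1}$. Let $R$ solve $\cL R=\partial_tG$, $R(0)=0$, with
\[
G(t,x)=\int_0^t\!\!\int_\T\int_{|z|\le\delta}\Big[\beta\big(u(s-,x)+z\varrho(x-y)\big)-\beta\big(u(s-,x)\big)\Big]\tilde N(ds,dy,dz).
\]
The integrand has the form $(2/\ell)\,z\,g$ with $|g|\le\ell\varrho(x-y)\le1$. So Lemma \ref{lem:small} gives
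\begin{equation}\label{eq:R}
\E\|R(t)\|_1\le C\sigma\,(1+t/\ell).
\end{equation}
With $S$ from Lemma \ref{lem:large}(ii), put $Y=\beta(u)-R-2S$. This function is continuous at the small jumps. At a large jump it does not increase, because $|\beta'|\le2$. Between jumps we have $\cL u=m_0-\int z\,\mu(dz)$, and so
\begin{align*}
\cL Y={}&-a\beta''(u)u_x^2+\beta'(u)\Big(m_0-\int_{|z|>\delta}z\,\mu(dz)\Big)\\
&+\int_{|z|\le\delta}\int_\T\Big[\beta\big(u+z\varrho(x-y)\big)-\beta(u)-z\varrho(x-y)\beta'(u)\Big]dy\,\mu(dz).
\end{align*}
We use \eqref{eq:split}, $\beta''\le1$, $\|\varrho\|_2^2\le1/\ell$ and $\sigma/\ell\ge1$ to obtain
\begin{equation}\label{eq:Y}
\cL Y\le-a\beta''(u)u_x^2+C\sigma/\ell .
\end{equation}

\emph{Step 2: the maximum principle.} Here $a=\phi'(u)+\nu$. Thus $a\ge\ell$ everywhere, and $a\ge c_0$ where $|u|>M$. It follows that
\[
\frac1{a\beta''(u)}\le C\big(\ell^{-1}+\|u\|_\infty^2\big).
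\]
For any constant $\lambda>0$, Young's inequality now gives
\[
|u_x|\le\lambda a\beta''(u)u_x^2+\frac C\lambda\big(\ell^{-1}+\|u\|_\infty^2\big).
\]
Combining this with \eqref{eq:dnu} and \eqref{eq:Y}, we find that between jumps
\[
\cL(\pm w+\lambda Y)\le C\lambda\,\frac\sigma\ell+\frac C\lambda\big(\ell^{-1}+\|u\|_\infty^2\big).
\]
The right-hand side does not depend on $x$, and $\pm w+\lambda Y$ has no upward jumps. Since $\beta\ge0$, the maximum principle yields
\[
|w(t)|\le\lambda\Big(\|\beta(u_0)\|_\infty+\frac{C\sigma t}\ell+|R(t)|+2S(t)\Big)+\frac C\lambda\int_0^t\big(\ell^{-1}+\|u\|_\infty^2\big)\,ds .
\]
Integrate over $\Omega\times\T$, and use \eqref{eq:R}, Lemma \ref{lem:large}(ii) and \eqref{eq:sup}:
\[
\ell\,\E\|w(t)\|_1\le C\lambda(\ell+\sigma t)+\frac C\lambda(\ell+t).
\]
The best choice of $\lambda$ gives the bound $C\sqrt{(\ell+\sigma t)(\ell+t)}\le C(\ell+\sqrt{t\ell}+t\sqrt\sigma)$.
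\end{proof}

We now sum over the scales. Let $U_\ell=u^{\ell,\rho_\ell}$.

\begin{prop}\label{prop:main}
Assume \textup{(A.1)--(A.4)}. For $\ell\le1/8$ and $(\nu,\varrho)\in\mathcal R_\ell$,
\[
\E\|u^{\nu,\varrho}(t)-U_\ell(t)\|_*\le C\big(\ell+\sqrt{t\ell}+t\,\Sigma(\ell)\big).
\]
\end{prop}

\begin{proof}
For $j\ge0$ put $\ell_j=2^{-j}\ell$, $\nu_j=\nu+\ell_j$ and $\varrho_j=\varrho*\rho_{\ell_j}$. Then $\varrho_j\le1/\ell_j$, and $\varrho_j,\varrho_{j+1}$ are $\ell_j$-close.

We pass from $(\ell,\rho_\ell)$ to $(\nu_0,\rho_\ell)$ by Lemma \ref{lem:viscosity} at scale $\ell$. We then pass to $(\nu_0,\varrho_0)$ by Lemma \ref{lem:kernel} at scale $2\ell$. For each $j$, we pass from $(\nu_j,\varrho_j)$ to $(\nu_j,\varrho_{j+1})$ by Lemma \ref{lem:kernel} at scale $\ell_j$, and then to $(\nu_{j+1},\varrho_{j+1})$ by Lemma \ref{lem:viscosity} at scale $\ell_{j+1}$. The total error is at most
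\[
C\sum_{j\ge0}\Big(\ell_j+\sqrt{t\ell_j}+t\,\sigma(\ell_j)^{1/2}\Big)\le C\big(\ell+\sqrt{t\ell}+t\,\Sigma(\ell)\big).
\]
Finally $u^{\nu_j,\varrho_j}(t)\to u^{\nu,\varrho}(t)$ by Lemma \ref{lem:wp}.
\end{proof}

\subsection{The first order case}
When $\phi\equiv0$ we do not have \eqref{eq:sup}. On the other hand, the small jumps can then be controlled uniformly in the viscosity.

\begin{prop}\label{prop:hyp}
Assume \textup{(A.2)}, \textup{(A.3)} and $\phi\equiv0$. For $\ell\le1/8$ and $(\nu,\varrho),(\tilde\nu,\tilde\varrho)\in\mathcal R_\ell$,
\[
\E\|u^{\nu,\varrho}(t)-u^{\tilde\nu,\tilde\varrho}(t)\|_*\le C\,\Sigma(\ell)+C_\ell\big|\sqrt\nu-\sqrt{\tilde\nu}\big| .
\]
\end{prop}

\begin{proof}
\emph{Step 1: changing the kernel.} Consider two $\ell$-close kernels for which
\begin{equation}\label{eq:smoothTheta}
\ell^k\|\Theta^{(k)}\|_\infty\le C,\qquad\ell^k\|\Theta^{(k)}\|_1\le C\ell,\qquad k=0,1,2 .
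\end{equation}
We claim that, for every $\nu$, the two solutions differ by at most $C\sqrt\sigma$ in $\E\|\cdot\|_*$. Take regular data. By Lemma \ref{lem:large}(i), it remains to estimate the solution of $\cL w=\partial_tG$, $w(0)=0$, with $G$ from \eqref{eq:G} and $a=\nu$. Put
\[
Z(t,x)=\int_0^t\!\!\int_\T\int_{|z|\le\delta}z\,e^{-(t-s)/\ell}\big(e^{\nu(t-s)\partial_x^2}\Theta\big)(x-y)\,\tilde N(ds,dy,dz).
\]
Then $w-Z$ is continuous in time and $\cL(w-Z)=Z/\ell-bZ_x$. Therefore
\begin{equation}\label{eq:wZ}
\|w(t)\|_\infty\le\|Z(t)\|_\infty+\frac C\ell\int_0^t\big(\|Z\|_\infty+\|\ell Z_x\|_\infty\big)\,ds .
\end{equation}
For $k\le2$, the random variable $Z_k=\ell^k\partial_x^kZ(t,x)$ has the form $\int zg\,d\tilde N$. By \eqref{eq:smoothTheta}, $g$ is deterministic with $|g|\le C$ and $\iint g^2\,dy\,ds\le C\ell^2$. The exponential formula for Poisson integrals and \eqref{eq:split} give
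\[
\log\E\, e^{\pm Z_k/\delta}\le C\sigma^2\ell^2/\delta^2=C .
\]
So $Z_k$ has norm at most $Cp\delta$ in $L^p(\Omega\times\T)$, for all $p\ge1$. Apply the inequality
\[
\|F\|_\infty\le\ell^{-1/p}\big(\|F\|_p+\ell\|F_x\|_p\big)
\]
with $p=\log(1/\ell)$. This gives $\E\|Z\|_\infty+\E\|\ell Z_x\|_\infty\le C\delta\log(1/\ell)$. By \eqref{eq:wZ}, $\E\|w(t)\|_\infty\le C\sigma\log(1/\ell)$. The claim follows, because
\[
\sigma(\ell)^{1/2}\log(1/\ell)\le2\int_\ell^{\sqrt\ell}\sigma(r)^{1/2}\,\frac{dr}r\le2\Sigma(1).
\]

With $\ell_j,\varrho_j$ as in Proposition \ref{prop:main}, the pair $(\rho_\ell,\varrho_0)$ satisfies \eqref{eq:smoothTheta} at scale $2\ell$, and $(\varrho_j,\varrho_{j+1})$ does so at scale $\ell_j$. Summing over $j$, we get
\[
\E\|u^{\nu,\varrho}(t)-u^{\nu,\rho_\ell}(t)\|_*\le C\Sigma(\ell),
\]
and likewise for $(\tilde\nu,\tilde\varrho)$.

\emph{Step 2: changing the viscosity for the fixed kernel $\rho_\ell$.} Take regular data again, and let
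\[
B=1+\sup_{t\le T}\|L^{\rho_\ell}(t)\|_{C^2}.
\]
By the inequalities of Doob and Sobolev, $\E B^2\le C_\ell$. Let $u=u^{\nu,\rho_\ell}$, and let $\cL$ be the linearization at $u$. The function $v=u-L^{\rho_\ell}$ is continuous in time and satisfies $|\cL v|\le CB$. Hence $|v|\le CB$ and
\[
\cL(v^2)\le-2\nu v_x^2+CB^2 .
\]
For $w$ as in \eqref{eq:dnu} we have $|\cL w|\le|v_x|+B$. Thus $\cL(\pm w+\nu^{-1/2}v^2)\le C\nu^{-1/2}B^2$, and so $|w|\le C\nu^{-1/2}B^2$. Integration in $\nu$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}
First let $u_0$ be bounded. Note that $\Sigma(\ell)\to0$ by (A.3), and that $\Sigma(\ell)\ge4\ell^{1/4}$.

Under (A.4), Proposition \ref{prop:main} shows that any two solutions with parameters in $\mathcal R_\ell$ are within $C\Sigma(\ell)$ of each other in $\sup_t\E\|\cdot\|_*$. If $\phi\equiv0$, Proposition \ref{prop:hyp} bounds the distance between two solutions with parameters in $\mathcal R_{\ell'}$ by $C\Sigma(\ell)+C_\ell\sqrt{\ell'}$, for all $\ell'\le\ell$. In both cases the family is Cauchy.

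By \eqref{eq:norms} it converges in $L^1(\Omega;H^{-2})$, uniformly in $t$, to an adapted process $u$. By lower semicontinuity it also converges in $\sup_t\E\|\cdot\|_*$, and \eqref{eq:rate} holds under (A.4).

A datum in $L^2$ can be approximated in $L^1$ by bounded data. By Lemma \ref{lem:contr}(i), this changes the solutions by an amount that is small uniformly in $\nu$ and $\varrho$. So the convergence in $\sup_t\E\|\cdot\|_*$ extends to such data. The comparison estimate in the theorem is the weak limit of Lemma \ref{lem:contr}(i). \qed

\section{Identification of the limit}\label{sec:ident}

In this section we assume (A.1)--(A.4). Let $u_n=u^{\nu_n,\varrho_n}$, where $(\nu_n,\varrho_n)\in\mathcal R_{\ell_n}$ and $\ell_n\to0$.

\subsection{The diffusion term}
We know that $u_n(t)\to u(t)$ in $L^1(\Omega;H^{-2})$, uniformly in $t$. The fourth moment bound in \eqref{eq:H-1} upgrades this to convergence in $L^2(\Omega;H^{-2})$. By \eqref{eq:H-1} and the inequality $\|v\|_{-1}^2\le\|v\|_{-2}\|v\|_2$, it follows that
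\begin{equation}\label{eq:conv}
u_n\rightharpoonup u\ \text{ in }L^2(\Omega\times\Pi_T),\qquad\E\int_0^T\|u_n-u\|_{-1}^2\,dt\to0 .
\end{equation}
Also $\varrho_n\to\delta_0$ in $H^{-1}$. By \eqref{eq:phi}, $\phi(u_n)$ is therefore Cauchy in $L^2(\Omega\times\Pi_T)$. Since $\phi$ is monotone and continuous, Minty's argument identifies its limit as $\phi(u)$. If $\phi$ is strictly increasing, then $\phi^{-1}$ is continuous with linear growth, and so $u_n\to u$ strongly. This proves Theorem \ref{thm:weak}(iii).

For (iv), apply \eqref{eq:phi} to $u_n$ and its translate $u_n(\cdot+\xi)$, which has the kernel $\varrho_n(\cdot+\xi)$. We have
\[
\|\varrho_n-\varrho_n(\cdot+\xi)\|_{-1}^2\le C|\xi|,\qquad\|u_n-u_n(\cdot+\xi)\|_{-1}\le|\xi|\,\|u_n\|_2 .
\]
Now use \eqref{eq:H-1} and let $n\to\infty$.

\subsection{The convection term}
Where $\phi$ is flat we have only weak convergence of $u_n$, so we cannot pass to the limit in $f(u_n)$ directly. Instead we compute the drift of $u$ over short times. Fix $\psi\in C^\infty(\T)$, and put
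\[
\cA(v)=\langle\phi(v),\psi''\rangle+\langle f(v),\psi'\rangle,\qquad Q(t;u_0)=\langle u(t)-u_0-L(t),\psi\rangle .
\]
The functional $\cA$ is Lipschitz on $L^1$. For $(\nu,\varrho)\in\mathcal R_\ell$, the It\^o isometry gives
\begin{equation}\label{eq:LL}
\E\,\langle L^\varrho(t)-L(t),\psi\rangle^2\le Ct\ell^2 .
\end{equation}
Hence, in $L^1(\Omega)$,
\begin{equation}\label{eq:Q}
Q(t;u_0)=\lim_{n\to\infty}\int_0^t\big(\cA(u_n)+\nu_n\langle u_n,\psi''\rangle\big)\,ds .
\end{equation}

\begin{lem}\label{lem:short}
For every $v\in L^2(\T)$, $\ \E\big|\tau^{-1}Q(\tau;v)-\cA(v)\big|\to0$ as $\tau\to0$.
\end{lem}

\begin{proof}
By \eqref{eq:Q} and Lemma \ref{lem:contr}(i), $|Q(\tau;v)-Q(\tau;\tilde v)|\le C\tau\|v-\tilde v\|_1$. We may therefore assume that $v$ is smooth, and we let constants depend on $v$. Fix $\kappa\in(0,1)$ and put $\ell=\kappa\tau$. Let $u$ and $U_\ell$ start from $v$.

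We first show that $U_\ell$ stays close to $v$ up to time $\tau$. Let $\hat U$ be obtained from $U_\ell$ by discarding the jumps with $|z|>\ell$. For $s\le\tau$, Lemma \ref{lem:contr}(iii), \eqref{eq:L2} and \eqref{eq:moments} give
\[
\E\|U_\ell(s)-\hat U(s)\|_1\le\frac{C\sigma(\ell)^2}\kappa,\qquad\E\|\hat U(s)\|_2^2\le\|v\|_2^2+C\tau+\frac{C\sigma(\ell)^2}\kappa .
\]
For small $\tau$, testing the equation of $\hat U$ with $v$ gives $\E\langle\hat U(s),v\rangle\ge\|v\|_2^2-C\tau$. Therefore
\[
\E\|\hat U(s)-v\|_2^2\le C\tau+C\sigma(\ell)^2/\kappa .
\]
For fixed $\kappa$ we conclude that
\begin{equation}\label{eq:close}
\sup_{s\le\tau}\E\|U_\ell(s)-v\|_1\to0\qquad(\tau\to0).
\end{equation}

By the equation of $U_\ell$,
\[
Q(\tau;v)=\langle u(\tau)-U_\ell(\tau),\psi\rangle+\langle L^{\rho_\ell}(\tau)-L(\tau),\psi\rangle+\int_0^\tau\big(\cA(U_\ell)+\ell\langle U_\ell,\psi''\rangle\big)\,ds .
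\]
Proposition \ref{prop:main} passes to the limit $u$. It bounds the first term in $L^1(\Omega)$ by $C\tau\big(\sqrt\kappa+\Sigma(\ell)\big)$. The second term is $O(\tau^{3/2})$ by \eqref{eq:LL}. The third equals $\tau\cA(v)+o(\tau)$ in $L^1(\Omega)$ by \eqref{eq:close}. Thus
\[
\limsup_{\tau\to0}\E\big|\tau^{-1}Q(\tau;v)-\cA(v)\big|\le C\sqrt\kappa,
\]
and $\kappa$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}(i) and (ii)]
The spatial mean of $u_n(s)$ does not depend on $n$, so it equals that of $u(s)$. Let $w_n(s)$ be the primitive of $u_n(s)-u(s)$ with mean zero. Then
\[
\|w_n\|_\infty^2\le C\|u_n-u\|_{-1}\|u_n-u\|_2 .
\]
By \eqref{eq:conv}, along a subsequence and for almost every $s$, we have $u(s)\in L^2$ almost surely and $\E\|w_n(s)\|_\infty\to0$.

Fix such an $s$. Let $\tilde u_n$ solve \eqref{eq:visc} for $t\ge s$, with parameters $(\nu_n,\varrho_n)$ and $\tilde u_n(s)=u(s)$. Lemma \ref{lem:contr}(ii) gives
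\[
\|\tilde u_n(t)-u_n(t)\|_*\le\|w_n(s)\|_\infty .
\]
Hence $\tilde u_n(t)\to u(t)$ for all $t\ge s$. The noise after time $s$ is independent of $\cF_s$. So, conditionally on $\cF_s$, Theorem \ref{thm:limit} applies to $\tilde u_n$. This proves (ii).

Write $Q(t)=Q(t;u_0)$. By (ii), the conditional law of $Q(s+\tau)-Q(s)$ given $\cF_s$ is the law of $Q(\tau;v)$ at $v=u(s)$. Lemma \ref{lem:short} and dominated convergence then show that, for almost every $s$,
\begin{equation}\label{eq:deriv}
\frac{Q(s+\tau)-Q(s)}\tau\longrightarrow\cA(u(s))\quad\text{in probability as }\tau\to0 .
\end{equation}
On the other hand, the integrands in \eqref{eq:Q} are bounded in $L^2(\Omega\times(0,T))$ by \eqref{eq:H-1}. If $q$ is a weak limit point of them, then $Q(t)=\int_0^tq\,ds$. By Lebesgue's differentiation theorem, for almost every $s$ the quotient in \eqref{eq:deriv} converges almost surely to $q(s)$. Hence $q=\cA(u)$ almost everywhere. This is the identity in Definition \ref{def:weak}.
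\end{proof}

\appendix
\section{Energy estimates in \texorpdfstring{$H^{-1}$}{H-1}}

Let $\Lambda=(1-\partial_x^2)^{-1}$. Then $\|v\|_{-1}^2=\langle v,\Lambda v\rangle$ and $\partial_x^2\Lambda=\Lambda-1$. Both $\|\Lambda v\|_2$ and $\|\partial_x\Lambda v\|_2$ are at most $\|v\|_{-1}$. Every kernel satisfies $\|\varrho\|_{-1}\le\|\delta_0\|_{-1}<\infty$.

Let $u,\tilde u$ be solutions for two sets of regular data, driven by the same $N$ and with the same $m_0$. Put
\[
v=u-\tilde u,\qquad\Phi=\phi(u)+\nu u-\tilde\phi(\tilde u)-\tilde\nu\tilde u,\qquad F=f(u)-\tilde f(\tilde u).
\]
Let $J(z)$ be the $H^{-1}$ norm of the jump of $v$ at an atom of size $z$. The It\^o formula gives
\begin{equation}\label{eq:ito}
d\|v\|_{-1}^2=\Big[-2\langle\Phi,v\rangle+2\langle\Phi,\Lambda v\rangle+2\langle F,\partial_x\Lambda v\rangle+\int J(z)^2\,\mu(dz)\Big]dt+d\mathcal M,
\end{equation}
where $\mathcal M$ is a martingale. The same identity holds for $u$ alone, with $\tilde u=0$ and the additional drift $2m_0\int u\,dx$.

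\begin{proof}[Proof of Lemma \ref{lem:wp}]
For $\tilde u=0$ we have $\langle\Phi,u\rangle\ge\nu\|u\|_2^2$. The other terms in the drift are bounded by $C(1+\|u\|_2)(1+\|u\|_{-1})$. The inequalities of Young and Gronwall give $\E\int_0^T\|u\|_2^2\,dt\le C_\nu$.

For two solutions, write
\[
\Phi=\big(\phi(u)-\phi(\tilde u)+\nu v\big)+(\phi-\tilde\phi)(\tilde u)+(\nu-\tilde\nu)\tilde u,\qquad F=\big(f(u)-f(\tilde u)\big)+(f-\tilde f)(\tilde u).
\]
The first bracket in $\Phi$ contributes at least $\nu\|v\|_2^2$ to $\langle\Phi,v\rangle$. The same argument then yields
\begin{multline*}
\sup_{t\le T}\E\|v(t)\|_{-1}^2+\E\int_0^T\|v\|_2^2\,dt\\
\le C_{\nu\wedge\tilde\nu}\Big(\|v(0)\|_{-1}^2+\sup|\phi-\tilde\phi|^2+\sup|f-\tilde f|^2+|\nu-\tilde\nu|^2+\int J^2\,d\mu\Big).
\end{multline*}
So the solutions with the approximating regular data form a Cauchy sequence. Their limit is a weak solution. The inequality persists in the limit and gives the continuous dependence.

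Finally, let $v$ be the difference of two weak solutions with the same data. Almost surely, $v\in L^2(0,T;L^2)$ and $\partial_tv\in L^2(0,T;H^{-2})$. Hence \eqref{eq:ito} holds pathwise, without stochastic terms, and Gronwall's inequality gives $v=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:H-1}]
By (A.4), $r\phi(r)\ge\frac{c_0}2r^2-C$. For $X=\|u\|_{-1}^2$, identity \eqref{eq:ito} therefore gives
\[
dX+\frac{c_0}2\|u\|_2^2\,dt\le C(1+X)\,dt+d\mathcal M,
\]
with $C$ independent of $\nu$ and $\varrho$. This bounds $\E X$ and $\E\int_0^T\|u\|_2^2\,dt$. The jumps of $X$ are at most $C|z|(1+\sqrt X)$ in absolute value. The It\^o formula for $X^2$ then gives $\frac d{dt}\E X^2\le C(1+\E X^2)$, and \eqref{eq:H-1} follows.

For \eqref{eq:phi}, integrate \eqref{eq:ito} and take expectations. Since $\phi$ is monotone and Lipschitz,
\[
\|\phi(u)-\phi(\tilde u)\|_2^2\le C\langle\phi(u)-\phi(\tilde u),v\rangle .
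\]
The terms that contain $\nu$ or $\tilde\nu$ are bounded by $C(\nu+\tilde\nu)(\|u\|_2^2+\|\tilde u\|_2^2)$. We have $J(z)=|z|\,\|\varrho-\tilde\varrho\|_{-1}$. The remaining terms are bounded by $C\|v\|_2\|v\|_{-1}$. The Cauchy--Schwarz inequality and \eqref{eq:H-1} complete the proof.
\end{proof}

\end{document}
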